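# A short proof of the oracle inequality for the mean and the variance in heteroscedastic Gaussian regression

Claude

*Autonomous unpublished manuscript*

**Abstract:** Gendre (2008) estimated the mean and the diagonal covariance matrix of a Gaussian vector by penalized likelihood, from two independent copies of the vector, and proved an oracle inequality for the Kullback risk. We give a short, elementary proof of this inequality. The Cauchy–Schwarz inequality compares the log-likelihood ratio with the Kullback-Leibler divergence, pathwise and uniformly on each model. One moment bound and one variance computation then control the error. The argument gives slightly more than the original statement: the leading constant is 6, the logarithmic restriction on the dimensions disappears, and the two copies may be equal.

**AMS 2000 subject classifications:** 62G08.
**Keywords and phrases:** Gaussian regression, heteroscedasticity, model selection, Kullback risk, oracle inequality.

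## 1. Introduction

Let $s\in\mathbb R^n$ and $\sigma\in(0,\infty)^n$ be unknown, and suppose that we observe

$$Y_i^{[j]}=s_i+\sqrt{\sigma_i}\,\varepsilon_i^{[j]},\qquad i=1,\dots,n,\quad j=1,2. \tag{1.1}$$

Each $\varepsilon_i^{[j]}$ is standard Gaussian, and the $n$ pairs $(\varepsilon_i^{[1]},\varepsilon_i^{[2]})$ are independent. Nothing is assumed about the dependence inside a pair. Thus (1.1) covers two independent copies of a Gaussian vector, and also a single observation $Y^{[1]}=Y^{[2]}$. We write $\sigma^*=\max_i\sigma_i$ and $\sigma_*=\min_i\sigma_i$, and we let $\gamma\geqslant1$ satisfy $\sigma^*/\sigma_*\leqslant\gamma$.

Let $P_{t,\tau}$ be the law of $n$ independent Gaussian variables with means $t_i$ and variances $\tau_i>0$. The loss incurred by estimating $(s,\sigma)$ by $(t,\tau)$ is the Kullback-Leibler divergence

$$\mathcal K(t,\tau):=\mathcal K(P_{s,\sigma},P_{t,\tau})=\frac12\sum_{i=1}^n\left[\frac{(s_i-t_i)^2}{\tau_i}+\phi\left(\frac{\tau_i}{\sigma_i}\right)\right],\qquad \phi(u)=\log u+\frac1u-1 .$$

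Up to an additive constant, the negative log-likelihood of $Y^{[j]}$ is

$$\mathcal L_j(t,\tau)=\frac12\sum_{i=1}^n\left[\frac{(Y_i^{[j]}-t_i)^2}{\tau_i}+\log\tau_i\right].$$

Given a collection of models, one fits the mean to $Y^{[1]}$ and the variance to $Y^{[2]}$ in each of them, and selects a model by penalizing $\mathcal L_1$. The aim is to bound the risk of the resulting estimator by the best compromise between approximation error and dimension.

For a constant variance, such non-asymptotic bounds were obtained in quadratic risk by Birgé and Massart [4] and, under moment conditions on the noise, by Baraud [2]. Baraud, Giraud and Huet [3] treated an unknown constant variance, including for the Kullback risk. In the heteroscedastic case, Comte and Rozenholc [8] estimated the mean and the variance in two steps, with separate $L_2$ bounds. Penalized likelihood has also been studied in more general settings, but those results do not contain the present one. Cleynen and Lebarbier [7] consider exponential families with a compact parameter set and bound a Hellinger risk. Aubert, Lehéricy and Reynaud-Bouret [1] bound a Kullback loss, with bounded parameter sets and penalties involving powers of $\log n$.

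The theorem we reprove is the main result of Gendre [9, Theorem 2], and we know of no proof other than his. That proof splits the fluctuation of the criterion into four terms, treated separately by using the independence of the two copies. It relies on the deviation inequalities of Laurent and Massart [10] and on a moment inequality from [5]. It also needs a separate analysis of the risk on one model, based on a sharp bound for the inverse of a noncentral quadratic form.

Our proof starts from the following observation. On a block of indices where the candidate variance is constant, the centered log-likelihood ratio is a linear form in the variables $\varepsilon_i$ and $\varepsilon_i^2-1$. Its coefficients stay in a fixed space of small dimension, whatever the candidate. The Cauchy–Schwarz inequality therefore gives a two-sided bound that holds for every outcome and every candidate. Applied to $Y^{[1]}$, this bound replaces the four terms by one. Applied to $Y^{[2]}$, it replaces the analysis on one model. No conditioning and no external concentration theorem is needed.

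Several ingredients are borrowed. Adjoining the true mean to the model before projecting the noise is a classical device in Gaussian model selection (see [3, 4]). Bounding a centered log-likelihood by Cauchy–Schwarz and a chi-square type statistic is the method of Castellan [6] and of [7]. The use of moments for polynomial collections follows [2]. The expansion (3.1), the elementary bound (3.3) and the chi-square lower bound (3.5) all appear in some form in [9], and are derived again here. Our contribution is the uniform inequality of Lemma 2, its use on both samples, and the short summation that follows.

Section 2 describes the procedure and states the theorem. Section 3 contains the proof, and Section 4 proves the two facts on chi-square variables that it uses.

## 2. Main results

The models and estimators are those of [9]. As there, $n$ is a power of 2.

### 2.1. Model collection and estimators

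An index $m\in\mathcal M$ is a pair $(p_m,E_m)$. Here $p_m$ is the partition of $\{1,\dots,n\}$ into $|p_m|=2^{k_m}$ consecutive blocks of equal length, and $E_m$ is a subspace of $\mathbb R^{n/|p_m|}$ of dimension $d_m\geqslant1$. Write $x|_I=(x_i)_{i\in I}$ and set

$$S_m=\{t\in\mathbb R^n:\ t|_I\in E_m\text{ for all }I\in p_m\},\qquad \Sigma_m=\{\tau\in\mathbb R^n:\ \tau\text{ is constant on each }I\in p_m\}.$$

The model $S_m\times\Sigma_m$ has dimension $D_m=|p_m|(d_m+1)$. Minimizations over a model are always restricted to positive variances.

Let $\pi_m$ be the orthogonal projection onto $S_m$. On each block it acts as the projection onto $E_m$. The estimators are $\hat s_m=\pi_mY^{[1]}$ and the vector $\hat\sigma_m\in\Sigma_m$ whose value on $I$ is

$$\hat\sigma_{m,I}=\frac1{|I|}\sum_{i\in I}\left(Y_i^{[2]}-(\pi_mY^{[2]})_i\right)^2 .$$

This value is almost surely positive when $d_m<|I|$. Minimizing block by block gives two properties:

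**(P1)** For every positive $\tau\in\Sigma_m$, the vector $\hat s_m$ minimizes $\mathcal L_1(\cdot,\tau)$ over $S_m$.

**(P2)** The pair $(\pi_mY^{[2]},\hat\sigma_m)$ minimizes $\mathcal L_2$ over $S_m\times\Sigma_m$.

In the same way, $\mathcal K$ is minimized over the model by $(s_m,\sigma_m)$, where $s_m=\pi_ms$ and $\sigma_m$ equals $|I|^{-1}\sum_{i\in I}[(s_i-s_{m,i})^2+\sigma_i]$ on $I$.

Given a penalty, the selected estimator is $(\tilde s,\tilde\sigma)=(\hat s_{\hat m},\hat\sigma_{\hat m})$, where

$$\hat m\in\operatorname*{argmin}_{m\in\mathcal M}\left\{\mathcal L_1(\hat s_m,\hat\sigma_m)+\operatorname{pen}(m)\right\}. \tag{2.1}$$

### 2.2. Risk upper bound

**Theorem 1.** *Assume that $n>3D_m$ for all $m\in\mathcal M$, and that for some $A,B>0$,*

$$\operatorname{Card}\{m\in\mathcal M:\ |p_m|=2^k,\ d_m=d\}\leqslant A(1+d)^B\qquad\text{for all }k,d. \tag{2.2}$$

*Let $\epsilon>0$ and $\lambda\geqslant0$, and take $\operatorname{pen}(m)=(\lambda+\log^{1+\epsilon}D_m)D_m$. Then*

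$$\mathbb E\left[\mathcal K(P_{s,\sigma},P_{\tilde s,\tilde\sigma})\right]\leqslant 6\inf_{m\in\mathcal M}\left\{\mathcal K(P_{s,\sigma},P_{s_m,\sigma_m})+D_m\log^{1+\epsilon}D_m\right\}+R, \tag{2.3}$$

*where $R$ depends only on $\gamma,\lambda,A,B$ and $\epsilon$.*

Condition (2.2) makes $\mathcal M$ finite, so $\hat m$ exists.

Let us check that this contains Theorem 2 of [9]. There, the two copies are independent, (2.2) holds, and for some $\theta>1$ and $\delta>0$ every model satisfies

$$n\geqslant\frac{\theta}{\theta-1}(\gamma+2)D_m\qquad\text{and}\qquad D_m\leqslant\frac{5\delta\gamma n}{\log^{1+\epsilon}n}. \tag{2.4}$$

The penalty is ours with $\lambda=\gamma\theta$. The conclusion is (2.3) with a remainder $R(\gamma,\theta,A,B,\epsilon,\delta)$ and with 6 replaced by

$$C=2\left(1+\frac{(\kappa\gamma\theta+1)\gamma\theta}{\log^{1+\epsilon}2}\right),\qquad\kappa=1+2e^{-1}.$$

The first condition in (2.4) implies $n>3D_m$. Moreover $C>6$, because $\kappa,\gamma,\theta\geqslant1$ and $\log2<1$. So Theorem 1 implies that result in full, without using the second condition in (2.4).

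Two other special cases are worth noting. If $Y^{[1]}=Y^{[2]}$, then $(\tilde s,\tilde\sigma)$ is the usual penalized maximum likelihood estimator based on one observation. If $\lambda=0$, the procedure does not use $\gamma$, which then affects only $R$.

The remainder $R$ is given explicitly at the end of Section 3. As in [9], it is very large, and the theorem should not be used to calibrate $\lambda$ in practice. We neither use nor reprove the intermediate bounds of [9], namely its Proposition 1 and Theorem 4.

## 3. Proofs

We write $\|x\|$ for the Euclidean norm, $\Pi_V$ for the orthogonal projection onto $V$, and $\|X\|_p=(\mathbb E|X|^p)^{1/p}$ for a random variable $X$. Set

$$\ell_j(t,\tau)=\mathcal L_j(t,\tau)-\mathcal L_j(s,\sigma),\qquad \eta_i^{[j]}=\frac{(\varepsilon_i^{[j]})^2-1}{\sqrt2}.$$

Substituting (1.1) in $\mathcal L_j$ gives

$$\ell_j(t,\tau)-\mathcal K(t,\tau)=\sum_{i=1}^n\left(a_i\varepsilon_i^{[j]}+b_i\eta_i^{[j]}\right),\qquad a_i=\frac{\sqrt{\sigma_i}\,(s_i-t_i)}{\tau_i},\quad b_i=\frac1{\sqrt2}\left(\frac{\sigma_i}{\tau_i}-1\right). \tag{3.1}$$

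In particular, $\mathbb E[\ell_j(t,\tau)]=\mathcal K(t,\tau)$ when $(t,\tau)$ is deterministic.

For $m\in\mathcal M$ and $I\in p_m$, let $\Gamma_I=\operatorname{diag}(\sigma_i,\ i\in I)$, and fix three deterministic subspaces of $\mathbb R^{|I|}$:

- $F_I$, of dimension $d_m+1$, containing $E_m$ and $s|_I$;
- $V_I=\Gamma_I^{1/2}F_I$;
- $W_I$, of dimension 2, containing $(1,\dots,1)$ and $\sigma|_I$.

Define

$$M_{m,I}=1\vee\frac{\sigma^*}{\hat\sigma_{m,I}},\qquad U_{m,I}^{[j]}=\left\|\Pi_{V_I}(\varepsilon^{[j]}|_I)\right\|^2+\left\|\Pi_{W_I}(\eta^{[j]}|_I)\right\|^2,\qquad T_m^{[j]}=\sum_{I\in p_m}M_{m,I}U_{m,I}^{[j]}.$$

### 3.1. Comparison of the likelihood and the divergence

**Lemma 2.** *Almost surely, for all $m\in\mathcal M$, $t\in S_m$ and $j\in\{1,2\}$,*

$$\tfrac12\mathcal K(t,\hat\sigma_m)-T_m^{[j]}\ \leqslant\ \ell_j(t,\hat\sigma_m)\ \leqslant\ \tfrac32\mathcal K(t,\hat\sigma_m)+T_m^{[j]}. \tag{3.2}$$

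*Proof.* Take $\tau=\hat\sigma_m$ in (3.1) and fix $I\in p_m$. Let $\mathcal K_I$ be the contribution of the indices in $I$ to $\mathcal K(t,\tau)$. For every $u>0$,

$$\phi(1/u)=\int_1^u\frac{v-1}{v}\,dv\geqslant\frac{(u-1)^2}{2(1\vee u)}. \tag{3.3}$$

For $i\in I$ we have $1\vee(\sigma_i/\tau_i)\leqslant M_{m,I}$. Hence $a_i^2\leqslant M_{m,I}(s_i-t_i)^2/\tau_i$ and, by (3.3), $b_i^2\leqslant M_{m,I}\,\phi(\tau_i/\sigma_i)$. Therefore

$$\sum_{i\in I}(a_i^2+b_i^2)\leqslant2M_{m,I}\mathcal K_I .$$

Since $\tau$ is constant on $I$, we have $a|_I\in V_I$ and $b|_I\in W_I$. So we may replace $\varepsilon^{[j]}|_I$ and $\eta^{[j]}|_I$ by their projections onto these spaces, and the Cauchy–Schwarz inequality yields

$$\left|\sum_{i\in I}\left(a_i\varepsilon_i^{[j]}+b_i\eta_i^{[j]}\right)\right|\leqslant\sqrt{2M_{m,I}\mathcal K_I\,U_{m,I}^{[j]}}\leqslant\tfrac12\mathcal K_I+M_{m,I}U_{m,I}^{[j]}.$$

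Summing over $I$ gives (3.2). $\square$

### 3.2. Control of the error term

**Lemma 3.** *Let $m\in\mathcal M$, $q=d_m+1$ and $r=\sqrt{2q}\geqslant2$. For all $I\in p_m$ and $j\in\{1,2\}$,*

$$\left\|M_{m,I}U_{m,I}^{[j]}\right\|_r\leqslant c\gamma q, \tag{3.4}$$

*where $c$ is a numerical constant (one can take $c=2\cdot10^5$). In particular, $\mathbb E[T_m^{[j]}]\leqslant c\gamma D_m$.*

*Proof.* We bound the two factors separately. Put $N=|I|$ and $\nu=N-q$. The residual $(Y^{[2]}-\pi_mY^{[2]})|_I$ belongs to $\Gamma_I^{1/2}\big(\varepsilon^{[2]}|_I+\Gamma_I^{-1/2}F_I\big)$, so

$$N\hat\sigma_{m,I}\geqslant\sigma_*X,\qquad\text{where } X=\operatorname{dist}^2\left(\varepsilon^{[2]}|_I,\ \Gamma_I^{-1/2}F_I\right)\sim\chi^2(\nu). \tag{3.5}$$

The hypothesis $n>3D_m$ means that $N\geqslant3q+1$. Thus $\nu\geqslant2N/3$ and, as $r\geqslant2$, also $\nu\geqslant r^2+1\geqslant5r/2$. It follows that $\nu-9r/4\geqslant\nu/10\geqslant N/15$. By Lemma 6,

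$$\|M_{m,I}\|_{9r/8}\leqslant1+\gamma N\,\|1/X\|_{9r/8}\leqslant1+\frac{\gamma N}{\nu-9r/4}\leqslant16\gamma .$$

The first term of $U_{m,I}^{[j]}$ is a $\chi^2(q)$ variable, so it has the law of $q+r\sum_{i\leqslant q}q^{-1/2}\eta_i^{[j]}$. The second is $\langle w,\eta^{[j]}|_I\rangle^2+\langle w',\eta^{[j]}|_I\rangle^2$, where $(w,w')$ is an orthonormal basis of $W_I$. Lemma 5 with $p=9r$ and $p=18r$ gives

$$\left\|U_{m,I}^{[j]}\right\|_{9r}\leqslant q+27r^2+2(54r)^2\leqslant12000\,q .$$

Since $\frac8{9r}+\frac1{9r}=\frac1r$, Hölder's inequality gives (3.4). $\square$

Set $x_m=D_m\log^{1+\epsilon}D_m$. For $y\geqslant0$, let

$$\rho(y)=\sup_{D\geqslant1}\left\{yD-D\log^{1+\epsilon}D\right\}<\infty,\qquad\text{so that}\qquad yD_m\leqslant x_m+\rho(y). \tag{3.6}$$

**Lemma 4.** *We have*

$$\mathbb E\left[\max_{m\in\mathcal M}\left(T_m^{[1]}-x_m\right)\right]\leqslant R_0:=\frac{\rho(6c\gamma)}2+\frac{2Ac^2\gamma^2}{\log^{1+\epsilon}2}\sum_{q\geqslant2}q^{B+1}2^{-\sqrt{2q}}\sum_{k\geqslant0}\frac1{(k+1)^{1+\epsilon}}<\infty .$$

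*Proof.* Fix $m$, let $q$ and $r$ be as in Lemma 3, and put $h=c\gamma q$. Define

$$X_I=\left(M_{m,I}U_{m,I}^{[1]}-2h\right)_+,\qquad Z_m=\sum_{I\in p_m}\left(X_I-\mathbb E[X_I]\right).$$

Because $r\geqslant2$, we have $(v-2h)_+^2\leqslant(2h)^{2-r}v^r$ for all $v\geqslant0$. So (3.4) gives

$$\mathbb E[X_I]\leqslant h\qquad\text{and}\qquad\mathbb E[X_I^2]\leqslant4h^22^{-r}.$$

The first bound, the inequality $Z_m\leqslant x_m/2+Z_m^2/(2x_m)$ and (3.6) imply

$$T_m^{[1]}\leqslant\sum_{I\in p_m}(2h+X_I)\leqslant3c\gamma D_m+Z_m\leqslant x_m+\frac{\rho(6c\gamma)}2+\frac{Z_m^2}{2x_m}.$$

It remains to bound $\sum_m\mathbb E[Z_m^2]/(2x_m)$. Each $X_I$ depends only on the observations in the block $I$, so the $X_I$ are independent. Since $D_m=|p_m|q\geqslant2^{k_m+1}$,

$$\frac{\mathbb E[Z_m^2]}{2x_m}\leqslant\frac{4|p_m|h^22^{-r}}{2|p_m|\,q\log^{1+\epsilon}D_m}\leqslant\frac{2c^2\gamma^2\,q\,2^{-\sqrt{2q}}}{\big((k_m+1)\log2\big)^{1+\epsilon}}.$$

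By (2.2), at most $Aq^B$ models share a given pair $(k_m,q)$. Summing over these pairs completes the proof. $\square$

### 3.3. Proof of Theorem 1

Fix $m\in\mathcal M$ and put $\bar s_m=\pi_mY^{[2]}$. We use in turn (P1), the upper bound in (3.2) with $j=1$, the lower bound in (3.2) with $j=2$, and (P2):

$$\begin{aligned}
\ell_1(\hat s_m,\hat\sigma_m)&\leqslant\ell_1(\bar s_m,\hat\sigma_m)\\
&\leqslant\tfrac32\mathcal K(\bar s_m,\hat\sigma_m)+T_m^{[1]}\\
&\leqslant3\ell_2(\bar s_m,\hat\sigma_m)+3T_m^{[2]}+T_m^{[1]}\\
&\leqslant3\ell_2(s_m,\sigma_m)+3T_m^{[2]}+T_m^{[1]}.
\end{aligned}$$

Next, apply the lower bound in (3.2) to the model $\hat m$, with $j=1$. By (2.1) and $\operatorname{pen}(\hat m)\geqslant x_{\hat m}$,

$$\tfrac12\mathcal K(\tilde s,\tilde\sigma)\leqslant\ell_1(\tilde s,\tilde\sigma)+T_{\hat m}^{[1]}\leqslant\ell_1(\hat s_m,\hat\sigma_m)+\operatorname{pen}(m)+\max_{m'\in\mathcal M}\left(T_{m'}^{[1]}-x_{m'}\right).$$

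We combine the two displays and take expectations. Since $\mathbb E[\ell_2(s_m,\sigma_m)]=\mathcal K(s_m,\sigma_m)$, Lemmas 3 and 4 give

$$\mathbb E[\mathcal K(\tilde s,\tilde\sigma)]\leqslant6\,\mathcal K(s_m,\sigma_m)+(8c\gamma+2\lambda)D_m+2x_m+2R_0 .$$

Finally, $(8c\gamma+2\lambda)D_m\leqslant4x_m+4\rho(2c\gamma+\lambda/2)$ by (3.6). As $m$ is arbitrary, (2.3) holds with

$$R=4\rho(2c\gamma+\lambda/2)+2R_0 .\qquad\square$$

## 4. Technical results

The next two facts are standard. We include their proofs for completeness.

**Lemma 5.** *Let $\varepsilon_1,\dots,\varepsilon_N$ be independent standard Gaussian variables, let $w\in\mathbb R^N$ be a unit vector, and put $X=\sum_iw_i(\varepsilon_i^2-1)/\sqrt2$. Then $\|X\|_p\leqslant3p$ for every real $p\geqslant1$.*

*Proof.* For $|u|\leqslant1/4$,

$$\log\mathbb E\left[e^{u(\varepsilon_1^2-1)}\right]=-u-\tfrac12\log(1-2u)=\sum_{k\geqslant2}\frac{(2u)^k}{2k}\leqslant\frac{u^2}{1-2|u|}\leqslant2u^2 .$$

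Taking $u=\pm w_i/(3\sqrt2)$ and multiplying over $i$, we get $\mathbb E[e^{\pm X/3}]\leqslant e^{1/9}$. Hence $\mathbb E[e^{|X|/3}]\leqslant2e^{1/9}\leqslant e$. Since $v^p\leqslant(p/e)^pe^v$ for $v\geqslant0$, it follows that $\mathbb E[(|X|/3)^p]\leqslant p^pe^{1-p}\leqslant p^p$. $\square$

**Lemma 6.** *If $X\sim\chi^2(\nu)$ and $1\leqslant p<\nu/2$, then $\|1/X\|_p\leqslant1/(\nu-2p)$.*

*Proof.* Let $X'$ have the density $f$ proportional to $v^{\nu/2-p-1}e^{-v/2}$ on $(0,\infty)$. This is a Gamma law with mean $\nu-2p$. The density of $X$ is $v^pf(v)/\mathbb E[(X')^p]$. By Jensen's inequality,

$$\mathbb E[X^{-p}]=\frac1{\mathbb E[(X')^p]}\leqslant(\nu-2p)^{-p}.\qquad\square$$
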